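\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\conv}{conv}

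\begin{document}

\title[A tropical Saint-Donat theorem]{Tropicalized K3 surfaces and a tropical Saint-Donat theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn, Markwig, Ren and Tyomkin proved that a maximal tropical curve of genus $3$ is a faithfully tropicalized quartic in some tropical plane unless it is realizably hyperelliptic. We treat the corresponding problem for maximally degenerate K3 surfaces of every degree. An ample linear system $|L|$ faithfully tropicalizes the Kontsevich--Soibelman skeleton if and only if the surface degenerates neither to two surfaces of minimal degree glued to each other, nor to one such surface glued to itself along a single curve. We deduce that $|3L|$ is always faithful, and the constant $3$ is optimal.

We then show that faithfulness depends only on the tropical K3 surface, that is, on the monodromy invariant. As for curves, it fails for the tropicalizations of hyperelliptic surfaces. In contrast to curves of genus $3$, it also fails on an open subset of the tropical moduli space. This happens in every degree, in particular for quartic surfaces.
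\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and context}
A variety over a non-archimedean field has intrinsic polyhedral invariants, its skeleta. A tropicalization is faithful if it contains a copy of a given skeleton together with its integral structure \cite{BPR,GRW}. Sections of a sufficiently positive line bundle always provide such a tropicalization. Deciding whether a \emph{given} line bundle does so is the tropical counterpart of deciding whether it is very ample.

Kawaguchi and Yamaki have studied this problem for line bundles of large degree on curves \cite{KY1}, and for adjoint bundles when the polarization extends to an ample bundle on a semistable model \cite{KY2}. For abelian varieties they proved the analogue of Lefschetz's theorem on third powers \cite{KY3}. Hahn, Markwig, Ren and Tyomkin \cite{HMRT} considered the canonical system in genus $3$. By \cite{BJMS}, an open set of tropical curves of genus $3$ does not come from smooth tropical quartics in $\RR^2$. The main theorems of \cite{HMRT} say that this defect disappears once arbitrary linear forms are allowed as coordinates: among maximal tropical curves, only the tropicalizations of hyperelliptic curves are left out.

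\subsection{The question}
The two-dimensional counterpart of a canonical curve of genus $g$ is a K3 surface of degree $2g-2$ in $\PP^g$. Plane quartics correspond to quartic surfaces. The counterpart of the canonical embedding theorem is due to Saint-Donat \cite{SD}. An ample line bundle $L$ on a K3 surface is very ample unless it is hyperelliptic or unigonal, that is, unless $|L|$ defines a double cover or maps the surface to a curve. Moreover, $3L$ is always very ample.

A maximally degenerate K3 surface $X$ has a canonical skeleton $\Sk(X)$, the integral affine sphere of Kontsevich and Soibelman \cite{KS}, which is the base of the non-archimedean SYZ fibration. We ask: \emph{When do the sections of $L$ tropicalize $\Sk(X)$ faithfully? Which multiple of $L$ always suffices? Are the classical exceptions the only ones, at least for general tropical K3 surfaces?}

Faithfulness is known for particular surfaces, such as those with a smooth tropicalization and certain Kummer quartics \cite{KY4}. The result of \cite{KY2} does not give a uniform multiple, because $L$ need not extend to an ample bundle on any semistable model. Blum and Liu \cite{BL} have constructed bases of $H^0(X,L)$ which diagonalize all valuations in $\Sk(X)$. In their terms, we ask when the resulting tropical theta functions embed the skeleton.

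\subsection{The results}
Let $K$ be the field of complex Puiseux series which are algebraic over $\CC(t)$. Throughout, $X$ is a maximally degenerate K3 surface over $K$, and $L$ is an ample line bundle with $L^2=2g-2$.

By a \emph{degeneration} of $(X,L)$ we mean the central fiber of an ample model, as defined in Section~\ref{sec:models}. A degeneration is \emph{exceptional} if it consists of two surfaces of minimal degree glued to each other, or of one surface of minimal degree glued to itself along a single double curve (Definition~\ref{def:exceptional}). For $g=3$, typical examples are a union of two quadrics, and a ruled quartic which is singular along a twisted cubic.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $|L|$ faithfully tropicalizes $\Sk(X)$.
\item $|L|$ separates the points of $\Sk(X)$.
\item $(X,L)$ has no exceptional degeneration.
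\end{enumerate}
\end{theorem}

For the proof we attach to each rational point of the skeleton a degeneration in which no section of $L$ vanishes on the center of that point. This imitates the aspects of a limit linear series. A degree count in the style of Castelnuovo and Saint-Donat then determines when two points share such a degeneration.

\begin{theorem}\label{thm:three}
For every $m\ge3$, the linear system $|mL|$ faithfully tropicalizes $\Sk(X)$.
\end{theorem}

The bound is optimal. A faithful system is very ample (Lemma~\ref{lem:veryample}), and $2L$ is not very ample if $g=2$ or if $L$ is unigonal.

Now let $L$ be primitive. The role of the abstract tropical curve is played by the monodromy invariant $\lambda(X)$, a rational point of a $19$-dimensional moduli space $F_g^{\trop}$ (Section~\ref{sec:skeleton}).

\begin{theorem}\label{thm:moduli}
Let $g\ge 3$. Whether $|L|$ faithfully tropicalizes $\Sk(X)$ depends only on $\lambda(X)$, so that we may speak of faithful points of $F_g^{\trop}$.
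\begin{enumerate}[leftmargin=*]
\item There are faithful points.
\item The monodromy invariant of a hyperelliptic or unigonal surface is not faithful.
\item There is a non-empty open cone in $F_g^{\trop}$ which contains no faithful point.
\end{enumerate}
\end{theorem}

Part (2) is the analogue of \cite[Theorem~1.2]{HMRT}. The points in (2) lie on a locally finite union of hyperplanes, so (3) shows that the literal analogue of \cite[Theorem~1.1]{HMRT} is false. For quartic surfaces, a defect of the kind found in \cite{BJMS} survives all linear modifications. In fact, the theorem of Blum and Liu implies that modifications achieve nothing for K3 surfaces that a change of coordinates does not (Corollary~\ref{cor:basis}).

Condition (3) of Theorem~\ref{thm:criterion} can be read off from the tropical hyperplane sections of $X$ (Lemma~\ref{lem:graph}). We do not compute explicit inequalities for the faithful locus in $F_g^{\trop}$.

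\section{Preliminaries}

\subsection{The skeleton and the moduli space of tropical K3 surfaces}\label{sec:skeleton}
We regard $X$ as a family over a punctured disc. We make finite base changes freely. After each one we denote the parameter by $t$ again and normalize the valuation by $\val t=1$.

A \emph{Kulikov model} is an extension $\cY$ over the disc with smooth total space, trivial canonical bundle, and reduced simple normal crossing central fiber $Y_0=\bigcup_{i\ge1} Y_i$. It exists after base change, but need not be projective. We call $X$ \emph{maximally degenerate}, or of Type III, if $Y_0$ has triple points. The dual complex of $Y_0$ is then a triangulated sphere. We refer to \cite[Section~3]{AE} for these facts.

At a triple point choose coordinates with $z_0z_1z_2=t$. A point $x=(x_0,x_1,x_2)\in\RR^3_{\ge0}$ with $\sum x_i=1$ defines the monomial valuation $v_x$ with $v_x(z_i)=x_i$. In this way the dual complex becomes a set $\Sk(X)$ of valuations on $K(X)$. This set and its piecewise integral affine structure do not depend on the Kulikov model \cite{KS,NX}. A base change subdivides the triangles, and every rational point of $\Sk(X)$ becomes a vertex after a suitable base change.

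Suppose that $L$ is primitive. The logarithm of the monodromy of a Kulikov model has the form
\[
a\mapsto (a\cdot\lambda)\delta-(a\cdot\delta)\lambda ,
\]
where $\delta$ is a primitive isotropic vector in the primitive cohomology lattice, and $\lambda\in\delta^\perp/\delta$ satisfies $\lambda^2>0$ \cite{FS}. A base change of order $k$ multiplies $\lambda$ by $k$. Dividing by the order of the base change, we obtain the \emph{monodromy invariant} $\lambda(X)$. The pairs $(\delta,\lambda)$ with $\lambda$ real, modulo the arithmetic group defining the moduli space $F_g$ of polarized K3 surfaces, form a space $F_g^{\trop}$. It is a finite union of quotients of open cones of dimension $19$. These are the cones which one subdivides to obtain a toroidal compactification of $F_g$, and $\lambda(X)$ is the vector of valuations of the toroidal coordinates of $X$.

\subsection{Nef models and ample models}\label{sec:models}
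A \emph{nef model} of $(X,L)$ is a Kulikov model $\cY$, after some base change, with a relatively nef extension $\cL$ of $L$. We use the following results of Shepherd-Barron \cite{SB} and Laza \cite[Section~2]{Laza}; see also \cite[Section~3]{AET} and \cite[Section~3]{AE}.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} On a nef model, a multiple of $\cL$ defines a crepant birational contraction $\cY\to\cX$. The bundle $\cL$ descends to an ample line bundle on $\cX$, which we also denote by $\cL$. We call $(\cX,\cL)$ an \emph{ample model}. The threefold $\cX$ has canonical singularities. Its central fiber $X_0$ is semi-log canonical with trivial dualizing sheaf, and $H^0(X_0,\cL)=H^0(\cX,\cL)/t$ has dimension $g+1$.
\item\label{M2} For every non-zero $s\in H^0(X,L)$ there is a nef model with $\cL=\cO(R)$, where the closure $R$ of $\Div(s)$ contains no stratum of $Y_0$. For $0<\varepsilon\ll1$, the pair $(X_0,\varepsilon R_0)$ on the corresponding ample model is the stable limit of $(X,\varepsilon\Div(s))$.
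\end{enumerate}

A base change of an ample model is again an ample model. The \emph{strata} of $X_0$ are the images of the closed strata of $Y_0$. They are the centers on $\cX$ of the points of $\Sk(X)$. A stratum is a component, a double curve, or a point. A component is the center of exactly one point of $\Sk(X)$.

Let $V$ be the normalization of a component of $X_0$, let $D\subset V$ be the conductor, and let $H$ be the pullback of $\cL$. Then $(V,D)$ is log canonical and $K_V+D\sim0$. The union of the conductors has degree two over each double curve. On the minimal resolution $\widetilde V$, the crepant pullback $\widetilde D$ of $D$ is a reduced anticanonical curve with at most nodes. The curve $\widetilde D$ is non-empty.

\subsection{Exceptional degenerations}
We have $h^0(V,H)\le H^2+2$. If equality holds, then $H$ is very ample and $(V,H)$ is a \emph{surface of minimal degree}: a plane, a Veronese surface, a rational normal scroll, or a cone over a rational normal curve \cite[Chapter~I]{Fujita}.

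\begin{lemma}\label{lem:conductor}
We have $H\cdot D\le H^2+2$, with equality if and only if $(V,H)$ has minimal degree.
\end{lemma}

\begin{proof}
Since $\widetilde D\ne0$, we have $\chi(\cO_{\widetilde V})\le1$. By Kawamata--Viehweg vanishing,
\[
0\le h^0(K_{\widetilde V}+H)=\tfrac12(H^2-H\cdot D)+\chi(\cO_{\widetilde V}).
\]
This gives the inequality. If it is an equality, then $\chi(\cO_{\widetilde V})=1$, and Riemann--Roch gives $h^0(H)\ge H^2+2$. Conversely, the hyperplane sections of a surface of minimal degree are rational, which gives equality by adjunction.
\end{proof}

\begin{definition}\label{def:exceptional}
A degeneration $X_0$ is \emph{exceptional} if the normalizations of its components have minimal degree and one of the following holds:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $X_0$ has two components, and every double curve lies on both of them;
\item $X_0$ is irreducible and has exactly one double curve.
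\end{enumerate}
In case (a) we call $X_0$ \emph{binary}, and in case (b) we call it \emph{self-glued}.
\end{definition}

Unions of two scrolls were studied as limits of K3 surfaces by Ciliberto, Lopez and Miranda \cite{CLM}. For $g=2$, both types appear in the classification of \cite{Laza}.

\subsection{Faithful tropicalization}
Non-zero sections $s_0,\dots,s_N$ of $L$ define a piecewise integral affine map
\[
\Sk(X)\to\RR^N,\qquad x\mapsto\bigl(v_x(s_1/s_0),\dots,v_x(s_N/s_0)\bigr).
\]
Its image lies in the tropicalization of a linear space. The map is \emph{unimodular} if, on each cell of linearity, it embeds the lattice of integral tangent vectors as a saturated sublattice of $\ZZ^N$.

\begin{definition}
The system $|L|$ \emph{faithfully tropicalizes} $\Sk(X)$, or is \emph{faithful}, if this map is injective and unimodular for some choice of sections. It \emph{separates} $x,y\in\Sk(X)$ if $v_x(s/s')\ne v_y(s/s')$ for some non-zero sections $s,s'$ of $L$.
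\end{definition}

\section{Constructing faithfully tropicalized K3 surfaces}

In this section we prove Theorems~\ref{thm:criterion} and~\ref{thm:three}, and give faithful examples in every genus. Unless we say otherwise, $L$ need not be primitive.

\subsection{Degeneration techniques}

\subsubsection{Orthogonal bases}
We evaluate $v_x$ on sections by means of a local trivialization. A basis $e_0,\dots,e_g$ of $H^0(X,L)$ is \emph{orthogonal at $x$} if
\[
v_x\Bigl(\sum a_ie_i\Bigr)=\min_i\bigl(\val a_i+v_x(e_i)\bigr)\qquad\text{for all }a_i\in K.
\]
The next lemma is an elementary local form of valuative independence; compare \cite{Li}.

\begin{lemma}\label{lem:bases}
Every triangle of $\Sk(X)$ is covered by finitely many closed rational polygons $\tau$ with the following property. There are a basis $e_0,\dots,e_g$ which is orthogonal at all $x\in\tau$, and exponents $m_0,\dots,m_g\in\ZZ^3$, distinct modulo $\ZZ(1,1,1)$, such that $v_x(e_i)=\langle m_i,x\rangle$ on $\tau$. For $x$ in the interior of $\tau$, the initial term of $e_i$ is the single monomial $z^{m_i}$.
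\end{lemma}

\begin{proof}
At the triple point, every section has a unique expansion $s=\sum c_m(s)z^m$. Here $z^m$ runs over the monomials not divisible by $z_0z_1z_2$, and the $c_m(s)$ are Puiseux series in $t$. We have $v_x(s)=\min(\val c_m(s)+\langle m,x\rangle)$.

Fix a basis $s_0,\dots,s_g$ whose members are regular at the triple point. For a set $B$ of $g+1$ exponents put
\[
\delta_B(x)=\val\det\bigl(c_m(s_i)\bigr)_{m\in B,\,i}+\sum_{m\in B}\langle m,x\rangle .
\]
Each finite $\delta_B$ has the form $\langle n_B,x\rangle$ with $n_B\in\ZZ_{\ge0}^3$. By Dickson's lemma, $\min_B\delta_B$ is the minimum of finitely many of these functions. Let $\tau$ be a two-dimensional region on which a given $\delta_B$ is minimal. Let $(e_m)_{m\in B}$ be the basis dual to the functionals $(c_m)_{m\in B}$. By Cramer's rule, for $m'\notin B$ and $x\in\tau$ we have
\[
\val c_{m'}(e_m)+\langle m',x\rangle-\langle m,x\rangle=\delta_{(B\setminus\{m\})\cup\{m'\}}(x)-\delta_B(x)\ge0 .
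\]
If the left side is finite, it is a non-constant affine function of $x$, so it is positive in the interior of $\tau$. Hence $v_x(e_m)=\langle m,x\rangle$, with the stated initial term. Orthogonality follows from $c_m(\sum a_{m'}e_{m'})=a_m$.

The coefficients of $e_m$ with respect to the $s_i$ are formal series. Truncating them at a sufficiently high order gives a basis over $K$ with the same properties.
\end{proof}

\subsubsection{Spanning strata}
We call a stratum $Z$ of an ample model \emph{spanning} if no non-zero element of $H^0(X_0,\cL)$ vanishes on $Z$. A point is never spanning, and a stratum which contains a spanning stratum is spanning.

The center of $x$ is spanning if and only if $v_x(s)=0$ for all $s\in H^0(\cX,\cL)$ not divisible by $t$, where $v_x$ is computed in a local trivialization of $\cL$. This has the following consequence.
\begin{equation}\label{eq:sep}
\parbox{0.85\textwidth}{\emph{If the center of $x$ is spanning, then $|L|$ fails to separate $x$ from every point whose center is spanning.}}
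\end{equation}
The next lemma provides a converse.

\begin{lemma}\label{lem:adapted}
Let $x\in\Sk(X)$ be rational. There is an ample model on which the center of $x$ is spanning, and so is the center of every point that $|L|$ does not separate from $x$.
\end{lemma}

\begin{proof}
Choose a basis $e_0,\dots,e_g$ which is orthogonal at $x$. After base change and rescaling, all $v_x(e_i)$ are equal. Put $s=\sum c_ie_i$ with general $c_i\in\CC$. At each triple point of a Kulikov model, only finitely many of the monomials occurring in the $e_i$ are minimal with respect to divisibility. All of these occur in $s$. Therefore
\begin{equation}\label{eq:general}
v_y(e_i/s)\ge0\qquad\text{for all $i$ and all }y\in\Sk(X).
\end{equation}

Let $(\cX,\cL)$ be the ample model attached to $s$ by \ref{M2}. The components of $X_0$ are points of $\Sk(X)$, and $\cX$ is normal. So \eqref{eq:general} shows that $e_i\in H^0(\cX,\cL)$. The section $s$ generates $\cL$ at the generic point of every stratum, and
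\[
v_x\Bigl(\sum a_ie_i/s\Bigr)=\min_i\val a_i .
\]
Thus no non-trivial complex linear combination of the $e_i$ vanishes on the center of $x$. Since $h^0(X_0,\cL)=g+1$, this center is spanning. If $|L|$ does not separate $y$ from $x$, then the same formula holds for $v_y$, and the same conclusion follows.
\end{proof}

\begin{proposition}\label{prop:two}
A degeneration $X_0$ has at least two spanning strata if and only if it is exceptional. If $X_0$ is binary, then both components are spanning, normal and of degree $g-1$. If $X_0$ is self-glued, then its double curve is spanning, smooth, rational and of degree $g$.
\end{proposition}

\begin{proof}
Suppose that $X_0$ has two spanning components. The normalization $(V,H)$ of either one satisfies $g+1\le h^0(V,H)\le H^2+2$. The degree of $X_0$ is $2g-2$, so equality holds for both, and there are no other components. In particular $H^0(X_0,\cL)\to H^0(V,H)$ is an isomorphism. Since $H$ is very ample, $V\to X_0$ is a closed embedding. Hence both components are normal, every double curve lies on both, and $X_0$ is binary.

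Suppose next that $X_0$ has two spanning strata but only one spanning component. Then some double curve $C$ is spanning, and it lies on this component only. We have $g+1\le h^0(C,\cL)\le\deg C+1$. On the normalization $V$ of the component, Lemma~\ref{lem:conductor} gives
\[
2g\le2\deg C\le H\cdot D\le H^2+2\le 2g .
\]
So equality holds throughout. Therefore $X_0$ is irreducible, $V$ has minimal degree, and $C$ is the only double curve and is a rational normal curve of degree $g$.

Conversely, let $X_0$ be exceptional. In the binary case, consider a section which vanishes on one component, and let $V$ be the normalization of the other. In the self-glued case, consider a section which vanishes on the double curve, and let $V$ be the normalization of $X_0$. In both cases the section vanishes on the conductor $D\subset V$. Since $(H-D)\cdot H=-2$, it vanishes on $V$, and hence on $X_0$. So there are two spanning strata of the stated kind, and the first two paragraphs give the remaining assertions.
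\end{proof}

\subsubsection{Unimodularity}
Let $M=\ZZ^3/\ZZ(1,1,1)$ be the lattice of slopes of integral affine functions on a triangle.

\begin{lemma}\label{lem:unimodular}
In the situation of Lemma~\ref{lem:bases}, suppose that the differences $m_i-m_0$ generate a subgroup of finite index in $M$. Then they generate $M$.
\end{lemma}

\begin{proof}
Let $k$ be the index, and assume that $k\ge2$. Let $x$ be a rational point in the interior of $\tau$. The residue field of $v_x$ is the function field $\CC(u_1,u_2)$ of the torus with character lattice $M$. After rescaling, $e_i/e_0$ reduces to the character $u^{m_i-m_0}$. At the triple point, the relative volume form is a unit times $d\log z_1\wedge d\log z_2$. So it reduces at $x$ to a non-zero constant multiple of $\omega=d\log u_1\wedge d\log u_2$.

Take the ample model constructed from this basis in Lemma~\ref{lem:adapted}. The characters $u^{m_i-m_0}$ are rational functions on the center of $x$, so this center is a component. Its normalization $V$ has function field $\CC(u_1,u_2)$, and its conductor is the polar divisor of $\omega$. The sections $e_i$ define a rational map of degree $k$ from $V$ onto a non-degenerate surface in $\PP^g$, which has degree at least $g-1$. Hence
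\[
2g-2\ge H^2\ge k(g-1).
\]
So $k=2$ and $X_0$ is irreducible. Base points would make the second inequality strict, because $H$ is ample. Thus the $e_i$ define a finite morphism $X_0\to\PP^g$. It follows that $V$ is the normalization of the image in $\CC(u_1,u_2)$. This is the toric surface of the polygon $\conv(m_i)$, and the conductor is its toric boundary.

Different toric boundary curves have different images in $\PP^g$, so they are not glued to each other in $X_0$. Hence each boundary curve $B$ is glued to itself by an involution $\iota$. A torus-fixed point of $B$ is the only point of $B$ with its image in $\PP^g$, so $\iota$ fixes it. The Poincar\'e residue of $\omega$ along $B$ has a simple pole at this point. Therefore $\iota$ does not change its sign. But the Poincar\'e residue of a section of $\omega_{X_0}$ is anti-invariant under the gluing involution \cite[Proposition~5.8]{Kol13}. This is a contradiction.
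\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Clearly (1) implies (2). An exceptional degeneration has two spanning strata by Proposition~\ref{prop:two}. They are the centers of two different points of $\Sk(X)$, which are not separated by \eqref{eq:sep}. So (2) implies (3).

Assume (3). By Lemma~\ref{lem:adapted} and Proposition~\ref{prop:two}, $|L|$ separates any two distinct rational points. Indeed, two points which are not separated have spanning centers on some ample model. Either these centers differ, or they equal the same double curve, which lies on a spanning component. In both cases there are two spanning strata.

Let $\Phi\colon\Sk(X)\to\RR^N$ be the map defined by all members of the finitely many bases in Lemma~\ref{lem:bases}. Suppose that $\Phi(x)=\Phi(y)$. Expand a section $s$ in one of these bases which is orthogonal at $x$. Then
\[
v_y(s/s_0)\ge\min_i v_y(a_ie_i/s_0)=\min_i v_x(a_ie_i/s_0)=v_x(s/s_0).
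\]
By symmetry equality holds, so $|L|$ does not separate $x$ and $y$. The set of pairs with $\Phi(x)=\Phi(y)$ is a finite union of rational polyhedra, and we have seen that its rational points lie on the diagonal. Hence $\Phi$ is injective.

On a polygon $\tau$, the map $\Phi$ is determined by the functions $\langle m_i-m_0,x\rangle$. Since $\Phi$ is injective, the $m_i-m_0$ generate a subgroup of finite index in $M$. By Lemma~\ref{lem:unimodular} they generate $M$. These functions are differences of coordinates of $\Phi$, so $\Phi$ is unimodular. \qed

\subsection{Proof of Theorem~\ref{thm:three}}
Multiplying sections of $3L$ by a fixed non-zero section of $(m-3)L$ does not change their ratios. So it suffices to treat $m=3$. By Theorem~\ref{thm:criterion}, we must show that $(X,3L)$ has no exceptional degeneration. Suppose that $(\cX,\cA)$ is an ample model of $(X,3L)$ with exceptional central fiber. Put $d=9(g-1)$, so that $X_0$ has degree $2d$. We will extend $L$ to a sheaf on $\cX$ and find too many sections on $X_0$.

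\smallskip\noindent\emph{Step 1: the extension of $L$.}
All components of $X_0$ are spanning for $\cA$. Hence they are not separated by $|3L|$, and therefore not by $|L|$. Take two members $s,s'$ of a basis of $H^0(X,L)$ which is orthogonal at these components. After base change and rescaling, $s^3$ and $s'^3$ are sections of $\cA$ which vanish on no component of $X_0$. By orthogonality, $s'/s$ restricts to a non-constant function on each component.

We have $\Div(s^3)=3\Lambda$, where $\Lambda$ is the closure of $\Div(s)$. This is an ample $\QQ$-Cartier Weil divisor. Since $\cX$ is canonical, $\cO_\cX(\Lambda)$ is Cohen--Macaulay \cite[Corollary~5.25]{KM}, and $H^1(\cX,\cO_\cX(\Lambda))=0$ by Kawamata--Viehweg vanishing. So the sheaf $\cF=\cO_\cX(\Lambda)/t$ on $X_0$ satisfies
\begin{equation}\label{eq:count}
h^0(X_0,\cF)=g+1,
\end{equation}
and its sections extend over finite sets. We will construct a space of sections of dimension $d/3+1=3g-2$. This contradicts \eqref{eq:count}, since $g\ge2$.

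\smallskip\noindent\emph{Step 2: the divisor of $s^3$ on a component.}
Let $V$ be the normalization of a component. It is a surface of minimal degree at least $9$, so it is a scroll or a cone. Its minimal resolution is a ruled surface $\pi\colon\widetilde V\to\PP^1$ whose fibers have degree one. If $V$ is a cone, then the exceptional curve has self-intersection at most $-9$, so it lies in the anticanonical curve $\widetilde D$.

The divisor of $s^3$ on $\widetilde V$ has the form
\[
Z=\Sigma+\pi^*G,
\]
where $\Sigma$ is a section of $\pi$ and $G$ is an effective divisor of degree $H^2-H\cdot\Sigma$. At the generic point of a curve which is not in $\widetilde D$, the threefold $\cX$ is smooth and $\Lambda$ is Cartier. Therefore:
\begin{equation}\label{eq:mult}
\text{every curve not in $\widetilde D$ has multiplicity divisible by $3$ in $Z$.}
\end{equation}
In particular $\Sigma\subset\widetilde D$. So $\widetilde D$ consists of $\Sigma$, a second section $C$, and possibly some fibers. By adjunction, each of $\Sigma$ and $C$ meets the rest of $\widetilde D$ in two points. These intersections are transversal, and $\widetilde D$ has no triple points. Thus $\widetilde D$ contains exactly $2-\Sigma\cdot C$ fibers, and they avoid $\Sigma\cap C$.

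We identify the base of $\pi$ with $C$, so that $Z|_C=\Sigma|_C+G$. The divisor $Z+3\Div(s'/s)$ is effective. Hence the non-constant function $s'/s$ has poles along fibers only, and $\deg G\ge3$. It follows that $H\cdot C\ge3$. So $C$ maps onto a double curve on which $s^3$ does not vanish identically. If $V$ is a cone, then its exceptional curve must be $\Sigma$.

\smallskip\noindent\emph{Step 3: the self-glued case.}
Let $\Gamma\cong\PP^1$ be the double curve. It has degree $d+1$ by Proposition~\ref{prop:two}. Every component of $\widetilde D$ is either contracted or maps onto $\Gamma$. A fiber has degree one, so $\widetilde D$ contains no fiber. The section $s^3$ vanishes on $\Sigma$ but not on $\Gamma$, so $\Sigma$ is contracted. Hence $C\to\Gamma$ is a double cover, $\deg G=2d$, and $G$ is divisible by $3$ by \eqref{eq:mult}.

The two points of $\Sigma\cap C$ have the same image in $\Gamma$, so $\Sigma|_C$ is a fiber of the double cover. The divisor $Z|_C$ is also a pullback from $\Gamma$. Thus $G$ is the pullback of a divisor $G_0$ of degree $d$ on $\Gamma$. Since the ramification indices are at most $2$, the divisor $G_0$ is divisible by $3$.

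Take a rational function $\psi\in H^0(\Gamma,\cO(G_0/3))$. Pull it back to $C$, and then to $\widetilde V$ by $\pi$. The result is regular on $X_0$ at the generic point of $\Gamma$, because its restriction to the conductor comes from $\Gamma$. Moreover $Z+3\Div\psi\ge0$. So $\psi s$ is a section of $\cF$ outside a finite set, and hence everywhere. This gives the required $d/3+1$ independent sections.

\smallskip\noindent\emph{Step 4: in the binary case both components are cones.}
Let $X_0=V\cup V'$ and $D=V\cap V'$. We mark objects on $V'$ with a prime. The image of $C$ is a double curve of degree at least $3$ on which $s^3$ does not vanish. On $\widetilde V'$ it is therefore neither $\Sigma'$ nor a fiber, so it is $C'$. We identify $C$ and $C'$ with the normalization of this double curve. Then
\begin{equation}\label{eq:restrict}
\Sigma|_C+G=\Sigma'|_C+G'.
\end{equation}

For a double curve $B$, let $n(B)$ and $n'(B)$ be the orders of $s^3$ along $B$ on $V$ and on $V'$. Their sum is the intersection multiplicity of $3\Lambda$ with the Cartier divisor $X_0$ at the generic point of $B$. Hence
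\begin{equation}\label{eq:cong}
n(B)+n'(B)\equiv0\pmod 3 .
\end{equation}

Suppose that $\Sigma$ is not contracted. Then $V=\widetilde V$, and $\Sigma$ is a double curve with $n(\Sigma)=1$. So $n'(\Sigma)\equiv2\pmod 3$. On $\widetilde V'$ this curve must then be the fiber over some point $p\in C$. This fiber lies in $\widetilde D'$, so $p\notin\Sigma'$. Thus the right side of \eqref{eq:restrict} has multiplicity $2$ modulo $3$ at $p$. On $V$, however, $p$ lies on $\Sigma\cap C$, so the fiber over $p$ is not in $\widetilde D$. By \eqref{eq:mult}, the left side of \eqref{eq:restrict} has multiplicity $1$ modulo $3$ at $p$. This is a contradiction. Therefore $\Sigma$ is contracted, and so is $\Sigma'$.

It follows that $\deg G=\deg G'=d$, and that $\Sigma\cdot C=\Sigma'\cdot C$ by \eqref{eq:restrict}. We claim that $G$ and $G'$ are divisible by $3$. If $\Sigma\cdot C\ge1$, then each of $\widetilde D$ and $\widetilde D'$ contains at most one fiber, and the claim follows from \eqref{eq:mult} and $3\mid d$. If $\Sigma\cdot C=0$, then $G=G'$. In this case $D$ consists of $C$ and two lines, and each line is a fiber over the same point of $C$ on both surfaces. The claim then follows from \eqref{eq:mult} and \eqref{eq:cong}.

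The divisor $G-G'=\Sigma'|_C-\Sigma|_C$ has coefficients in $\{-1,0,1\}$ and is divisible by $3$. So $G=G'$ and $\Sigma|_C=\Sigma'|_C$.

\smallskip\noindent\emph{Step 5: gluing sections in the binary case.}
Take $\psi\in H^0(C,\cO(G/3))$ and pull it back to $V$ and $V'$ along the rulings. Then $\psi s$ is a section of $\cF$ on $X_0\setminus D$ and at the generic point of $C$. It remains to show that it is a section at the generic point of each line $\ell\subset D$.

The line $\ell$ contains two singular points of $D$. On $V$, one of them is the vertex, and the other is a smooth point of $V$ lying on $C$. The same holds on $V'$. Since $\Sigma|_C=\Sigma'|_C$, the two points play the same roles on both surfaces. Let $p$ be the point which is not the vertex.

We first show that $\Lambda$ is Cartier at $p$. At the generic point of $\ell$, the threefold $\cX$ is smooth or has a transversal $A_{k-1}$-singularity. The class of a Weil divisor there is determined by its intersection number with the branch $V$, taken modulo $\ZZ$. For $\Lambda$ this number is $n(\ell)/3\in\ZZ$. Thus $\Lambda$ is Cartier on a punctured neighborhood of $p$. Near $p$, the surface $X_0$ consists of two smooth sheets glued along a nodal curve, so it is locally given by $w(w-uv)=0$ in $\CC^3$. Hence $\cX$ is a hypersurface at $p$. The punctured spectrum of a complete three-dimensional hypersurface singularity is simply connected \cite[Expos\'e~X, Th\'eor\`eme~3.4]{SGA2}, so it has no non-trivial torsion line bundle. Since $3\Lambda$ is Cartier, $\Lambda$ is Cartier at $p$.

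Dividing $\psi s$ by a local generator of $\cO_\cX(\Lambda)$, we obtain functions $h$ on $V$ and $h'$ on $V'$ near $p$. They are regular because their cubes are, and they agree on $C$. We must show that they agree on $\ell$. The divisors of $\psi^3s^3$ on the two surfaces are
\[
\Sigma+\pi^*(G+3\Div\psi)\qquad\text{and}\qquad\Sigma'+\pi'^*(G+3\Div\psi).
\]
If $h(p)=0$, then both $h$ and $h'$ vanish along $\ell$. Otherwise, the two restrictions of $\psi^3s^3$ to $\ell$ are sections of $\cA|_\ell\cong\cO_{\PP^1}(1)$ which vanish at the vertex and agree at $p$. So they are equal, and $h^3=h'^3$ on $\ell$. Since $h(p)=h'(p)\ne0$, we conclude that $h=h'$ on $\ell$.

Thus every $\psi s$ is a section of $\cF$. We again obtain $d/3+1$ independent sections, contradicting \eqref{eq:count}. \qed

\subsection{Faithful primitive polarizations}
The following examples are toric degenerations of trigonal K3 surfaces.

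\begin{proposition}\label{prop:examples}
For every $g\ge3$ there is a pair $(X,L)$ such that $L$ is primitive and $|L|$ is faithful.
\end{proposition}

\begin{proof}
For $g=3$, let $P=\PP^3$ with its hyperplane class $H$. For $g\ge4$, let $P=\PP(\cO(a)\oplus\cO(b)\oplus\cO(c))$ over $\PP^1$, where $a\le b\le c\le a+1$ and $a+b+c=g-2$. Let $H$ be the tautological class and $f$ the class of a fiber. In all cases $P$ is a smooth toric threefold, and $-K_P$ is big and base point free.

Let $F_0$ be the equation of the toric boundary and $F$ a general anticanonical section. Put $X=\{F_0+tF=0\}$ and $L=H|_X$. Then $X$ is a K3 surface and $L^2=2g-2$. The class $H$ is ample for $g\ne4$. For $g=4$ it contracts a single curve, which is disjoint from $X$. So $L$ is ample.

The total space has only nodes, at the zeros of $F$ on the toric curves, and a small resolution is a Kulikov model. Its triple points are the torus-fixed points of $P$. The characters of the torus map each triangle of $\Sk(X)$ onto the convex hull of the primitive generators of the corresponding cone of the fan. So they define an injective and unimodular map $\Sk(X)\to\RR^3$. The ratios of the monomial sections of $H$ generate the character lattice. Hence $|L|$ is faithful.

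For $g=3$ the class $L$ is primitive because $L^2=4$. For $g\ge4$, the elliptic class $E=f|_X$ satisfies $L\cdot E=3$, so we only have to exclude $L=3L'$. In that case $L'\cdot E=1$, and some class $\Gamma=L'-jE$ has square $-2$ and is effective. The class $L-aE=3\Gamma+kE$ is nef. This gives $k\ge6$ and $(L-aE)^2=6k-18\ge18$. But $(L-aE)^2=2g-2-6a\le6$.
\end{proof}

For quartic curves, \cite{HMRT} uses more linear forms than there are coordinates. For K3 surfaces this is never necessary. Blum and Liu proved that $H^0(X,L)$ has a basis which is orthogonal at every point of $\Sk(X)$. See \cite[Theorem~1.3]{BL} and the discussion following it, which covers every ample $L$ when $X$ is defined over the function field of a curve. We use their theorem only in the next statement.

\begin{corollary}\label{cor:basis}
If $(X,L)$ has no exceptional degeneration, then any such basis defines a faithful tropicalization $\Sk(X)\to\RR^g$. For $g=3$, the image is the boundary of a convex polytope.
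\end{corollary}

\begin{proof}
Let $\theta_0,\dots,\theta_g$ be such a basis. Every function $v_x(s/\theta_0)$ is a tropical linear polynomial in the $v_x(\theta_i/\theta_0)$. So the faithful map $\Phi$ is the composite of the map defined by the $\theta_i$ with a piecewise integral affine map. Hence the former is injective and unimodular.

For $g=3$, the surface $X$ is a quartic by Lemma~\ref{lem:veryample} below, and the image is a sphere in a tropical quartic surface in $\RR^3$. The complement of such a surface has at most one bounded region, since its Newton polytope has at most one interior lattice point. This region is convex, and the sphere must be its boundary.
\end{proof}

\section{Obstructions on the tropical moduli space}

In this section we prove Theorem~\ref{thm:moduli}. We first show that exceptional degenerations can be recognized from a tropical curve on the skeleton, so that their existence depends only on $\lambda(X)$. We then construct binary degenerations over an open cone, starting from a boundary divisor of the moduli space which parametrizes unions of two scrolls.

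\begin{lemma}\label{lem:veryample}
If $|L|$ is faithful, then $L$ is very ample.
\end{lemma}

\begin{proof}
Let $x$ be a rational point in the interior of one of the polygons of Lemma~\ref{lem:bases}. By the proof of Theorem~\ref{thm:criterion}, the ratios of sections of $L$ generate the residue field $\CC(u_1,u_2)$ of $v_x$. So the image of $X$ under $|L|$ is a surface.

If $L$ is not very ample, then $|L|$ defines a double cover \cite{SD}. Its involution $\iota$ preserves $\Sk(X)$ and all ratios of sections. Hence it fixes $x$ and acts trivially on the residue field. But a non-zero $\iota$-anti-invariant function can be scaled to have valuation zero at $x$. Its residue is then non-zero and anti-invariant, which is a contradiction.
\end{proof}

For a nef model $(\cY,\cL)$ put $d_i=(\cL|_{Y_i})^2$ and $n_{ij}=\deg\cL|_{Y_i\cap Y_j}$. The edges with $n_{ij}>0$ form a weighted graph $T\subset\Sk(X)$. This is the tropical hyperplane section of the model, called an integral affine polarization in \cite{AET}. We call a vertex $i$ \emph{big} if $d_i>0$. We call the connected components of the complement of the big vertices in $T$ the \emph{arcs} of $T$.

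\begin{lemma}\label{lem:graph}
The ample model of $(\cY,\cL)$ has an exceptional central fiber if and only if $\sum_jn_{ij}=d_i+2$ for every big vertex $i$, and one of the following holds:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item there are two big vertices, and every arc is adjacent to both;
\item there is one big vertex and one arc.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $X_0$ are the images of the $Y_i$ with $i$ big. Their normalizations satisfy $H^2=d_i$ and $H\cdot D=\sum_jn_{ij}$. By Lemma~\ref{lem:conductor}, the numerical condition says that they have minimal degree.

The strata of $Y_0$ which map onto curves correspond to the edges of $T$ and to the vertices $i$ with $d_i=0$ and $\cL|_{Y_i}\not\equiv0$. Their images are the double curves. The fiber of $\cY\to\cX$ over a general point of a double curve is connected. It meets the big components in a non-empty finite set of points of the double locus of $Y_0$. So the strata mapping onto a given double curve form exactly one arc. The double curve lies on the image of a big component $Y_i$ if and only if this arc is adjacent to $i$. The lemma now follows from Definition~\ref{def:exceptional}.
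\end{proof}

In case (a), the graph $T$ has two vertices joined by arcs of total weight $g+1$. It is a weighted form of the hyperelliptic banana graph of genus $g$.

From now on $L$ is primitive. We use the nef $\lambda$-families of Alexeev and Engel \cite[Section~7]{AE}, which build on \cite{FS}. A nef model of Type III with monodromy invariant $\lambda$ extends to a $19$-dimensional family with a relatively nef line bundle. The family is equisingular along its connected discriminant divisor. Every polarized degeneration with monodromy invariant $\lambda$ has a nef model which is pulled back from it.

\begin{lemma}\label{lem:lambda}
If $\lambda(X)=\lambda(X')$, then $|L|$ is faithful on $X$ if and only if $|L'|$ is faithful on $X'$.
\end{lemma}

\begin{proof}
Suppose that $|L|$ is not faithful. By Theorem~\ref{thm:criterion}, some nef model of $(X,L)$ gives an exceptional degeneration. After a common base change, $(X',L')$ has a nef model which is pulled back from the same nef $\lambda$-family. The two models have the same dual complex and the same numbers $d_i$ and $n_{ij}$. By Lemma~\ref{lem:graph} and Theorem~\ref{thm:criterion}, $|L'|$ is not faithful.
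\end{proof}

Let $\overline P_g$ be the projective moduli space of stable limits of pairs $(X,\varepsilon R)$, where $X$ is a K3 surface and $R$ is an ample divisor of degree $2g-2$ with primitive class \cite{Laza,AET,Kol23}.

Embed an elliptic curve $(E,o)$ in $\PP^g$ by $|(g+1)o|$. The secant lines spanned by a general pencil of degree two on $E$ sweep out a smooth scroll of degree $g-1$, on which $E$ is anticanonical. Glue two such scrolls $V$ and $V'$ along $E$, and let $R$ be the hyperplane section with $R|_E=(g+1)o$. We call $(V\cup_EV',\varepsilon R)$ a \emph{two-scroll pair}. The special choice of $R$ prevents the two scrolls from breaking up in a limit.

\begin{lemma}\label{lem:limit}
Every limit in $\overline P_g$ of two-scroll pairs is binary.
\end{lemma}

\begin{proof}
Consider a family of two-scroll pairs over a punctured curve. After base change, $(E,o)$ has a Weierstrass model $\cE$ whose central fiber $E_0$ is smooth or has one node. Embed $\cE$ in $\PP^g$ by $|(g+1)o|$, and let $\cV$ be the closure of $V$.

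Some irreducible component of the flat limit $V_0$ contains the non-degenerate irreducible curve $E_0$. This component has degree at least $g-1$, so it is a surface of minimal degree. It has the same Hilbert polynomial as $V$, so it equals $V_0$ as a scheme. In particular $V_0$ and $\cV$ are normal. Since the central fiber is integral, $K_\cV+\cE\sim0$, and hence $K_{V_0}+E_0\sim0$.

We claim that $(V_0,E_0)$ is log canonical, and that its only log canonical centers are $E_0$ and its node, if there is one. This is clear if $V_0$ is smooth. If $V_0$ is a cone, the crepant pullback to the minimal resolution is $\widetilde E+c\Sigma$, where $\Sigma$ is the exceptional curve and $c\ge0$ is an integer. Intersecting with a fiber gives $c\le1$. If $c=0$, the claim is again clear. If $c=1$, then $\widetilde E$ is a section with $\widetilde E\cdot\Sigma=2$. So $E_0$ has its node at the vertex, and $\widetilde E$ meets $\Sigma$ transversally in two points. This proves the claim.

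The limit $R_0$ meets $E_0$ only in the smooth point $o$. Thus $(V_0,E_0+\varepsilon R_0)$ is a stable pair, and the same holds for $V'$. The normalization of a stable family over a smooth curve, together with its conductor, is a disjoint union of stable families, and stable limits are unique \cite[Chapter~2]{Kol23}. So the stable extension of our family has normalization $\cV\sqcup\cV'$. Its central fiber has two components, with normalizations $V_0$ and $V_0'$. Its only double curve is the image of $E_0$, which lies on both.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $g\ge3$. There is a non-empty open cone in $F_g^{\trop}$ each of whose rational points is the monodromy invariant of a surface with a binary degeneration.
\end{proposition}

\begin{proof}
Let $\overline F$ be a smooth projective toroidal compactification, with simple normal crossing boundary, of a neat finite cover $F$ of $F_g$. Let $Q\subset\overline P_g\times\overline F$ be the closure of the set of points $((X,\varepsilon R),\xi)$, where $X$ is a smooth K3 surface and $\xi$ lies over the class of $(X,\cO(R))$. The variety $Q$ is irreducible.

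\smallskip\noindent\emph{A boundary divisor of two-scroll pairs.}
Take a general two-scroll pair. The bundle $N_{E/V}\otimes N_{E/V'}$ has degree $16$. Blow up $V$ in a reduced divisor of this bundle and glue the result to $V'$. This gives a $d$-semistable Kulikov surface of Type II with a nef line bundle $H$. Let $f$ be a ruling of $V$ and let $e_1,e_2$ be two of the exceptional curves. The class $f-e_1-e_2$ has degree zero on $E$, so it extends by zero to a cohomology class of the glued surface. Its product with $H$ is $1$. Hence $H$ is primitive on every polarized smoothing.

By Friedman \cite{Fri83,Fri84}, see also \cite[Section~4]{AE}, the polarized smoothings of such a surface form a smooth germ of dimension $19$. The singular surfaces form a smooth divisor in it, and the extended period map sends this divisor onto an open subset of a toroidal boundary divisor. In our case the singular surfaces are again of the form just described. On each of them the divisor $R$ extends to the smoothings, since $H^1(H)=0$. The stable limit contracts the $16$ exceptional curves, so it is the two-scroll pair.

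Thus there is a boundary divisor $\Delta\subset\overline F$ such that, for all $\xi$ in an analytically open subset of $\Delta$, the fiber of $Q$ over $\xi$ contains a two-scroll pair. The two-scroll pairs form a constructible subset of $\overline P_g$. So there is an irreducible closed subvariety $W\subset Q$ of dimension $18$ which maps onto $\Delta$, and whose general point is a two-scroll pair. By Lemma~\ref{lem:limit}, every point of $W$ is binary.

\smallskip\noindent\emph{A corner of this divisor.}
Choose an irreducible subvariety $S\subset Q$ of dimension $19$ which contains $W$ and whose general point is a smooth K3 surface. Its image in $\overline F$ strictly contains $\Delta$, so $S\to\overline F$ is surjective and generically finite. Take a resolution $\widetilde S\to S$ on which the preimage of the boundary of $\overline F$ has simple normal crossings. Let $\widetilde W\subset\widetilde S$ be a prime divisor which maps onto $W$.

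The ray defining $\Delta$ is a face of a maximal cone of the fan. So $\Delta$ contains a point where $19$ boundary divisors meet. Let $q_1,\dots,q_{19}$ be local equations of these divisors, with $\Delta=\{q_1=0\}$. The coordinates $q_2,\dots,q_{19}$ define a lexicographic valuation on $\CC(\Delta)$. Extend it to the finite extension $\CC(\widetilde W)$, and compose it with the order of vanishing along $\widetilde W$. We obtain a valuation on $\CC(\widetilde S)$ for which the values of $q_1,\dots,q_{19}$ are linearly independent over $\QQ$.

Let $z\in\widetilde W$ be the center of this valuation. Near $z$, each $q_i$ is a unit times a monomial $\prod_j y_j^{a_{ij}}$ in local equations $y_j$ of the boundary divisors of $\widetilde S$. By linear independence there are $19$ such divisors, $z$ is a closed point, and the matrix $(a_{ij})$ is invertible over $\QQ$.

\smallskip\noindent\emph{Arcs through the corner.}
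Let $w\in\QQ_{>0}^{19}$. Choose a general algebraic arc through $z$ with $\val y_j=w_j$. It defines a smooth polarized K3 surface $X$ over $K$, together with a divisor. The stable limit is the image of $z$ in $\overline P_g$, which is binary. The coordinates of $\lambda(X)$ in the chosen maximal cone are
\[
\val q_i=\sum_ja_{ij}w_j>0 .
\]
In particular $X$ is maximally degenerate. As $w$ varies, we obtain all rational points of a non-empty open cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
The first assertion is Lemma~\ref{lem:lambda}. Given this, (1) follows from Proposition~\ref{prop:examples}, and (2) follows from Lemma~\ref{lem:veryample}. Part (3) follows from Proposition~\ref{prop:cone} and Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
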